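\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\E}[1]{\mathfrak{E}_{n+1}^{#1}}
\newcommand{\Z}{\mathbb{Z}}

\title[Qualitatively representable chromatic algebras]{A short proof of the
classification of qualitatively representable chromatic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Al Juaid, Jackson, Koussas and Kowalski determined which chromatic algebras have
qualitative representations. We give a short, self-contained proof of their
classification. Its hardest part states that if a complete graph is edge-coloured
with finitely many colours, at least three, and every triangle is dichromatic,
then some type of dichromatic triangle is missing. We obtain this by inspecting a
largest monochromatic star, without induction or structure theory. We also
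shorten the proofs for Ramsey algebras and Lyndon algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A triangle in an edge-coloured complete graph is \emph{monochromatic},
\emph{dichromatic} or \emph{trichromatic} according to the number of colours on
its sides. Suppose that some of these three kinds are banned. Can a single
colouring respect the ban and still display every combination of colours that is
permitted? Al Juaid, Jackson, Koussas and Kowalski~\cite{AJKK} answered this
question completely. Their motivation came from qualitative reasoning: such a
colouring is a qualitative representation, in the sense of Hirsch, Jackson and
Kowalski~\cite{HJK19}, of one of the nonassociative relation algebras that they
call chromatic.

To be precise, let $C$ be a set of $n$ colours. A \emph{colouring} of the complete
graph on a set $U$ gives each edge $xy$ a colour $\lambda(x,y)\in C$, and uses
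every colour. The \emph{type} of a triangle is the multiset $[a,b,c]$ of the
colours of its sides. For $S\subseteq\{1,2,3\}$, we call $\lambda$ an
\emph{$S$-colouring} if, for all $a,b,c\in C$,
\[
\text{some triangle has type }[a,b,c]
\quad\Longleftrightarrow\quad |\{a,b,c\}|\in S.
\]
For $n=1$ a single edge or a single triangle is an $S$-colouring, so we assume
$n\geq2$ throughout, and $n$ is finite unless stated otherwise. The result
of~\cite{AJKK} is that $S$-colourings never exist for $S=\varnothing$ or
$S=\{1\}$; that they exist for $S=\{2\}$, $\{3\}$ and $\{1,3\}$ exactly when
$n=2$, $n$ is odd and $n\geq4$, respectively; and that they always exist in the
other three cases.

We prove all of this, together with the version for infinitely many colours. The
main simplification is for $S=\{2\}$, where Lemma~\ref{lem:star} replaces a case
analysis running through eleven lemmas. The proof of that lemma can be read at
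once. For $S=\{2,3\}$ and $S=\{1,3\}$ we recast the constructions of~\cite{AJKK}
so that their case distinctions disappear. The remaining cases were already short
and are included for completeness. The only outside results used are the
existence of finite fields and Bertrand's postulate, both in
Section~\ref{sec:13}.

\section{Chromatic algebras and their representations}\label{sec:alg}

This section links colourings with algebras, following~\cite{AJKK,HJK19};
see Maddux~\cite{Mad82} for nonassociative relation algebras in general. Here $C$
may be infinite.

\begin{defn}
Let $C^+=C\cup\{1'\}$, where $1'\notin C$. Let $T$ consist of the permutations of
the triples $(1',a,a)$ with $a\in C^+$, and the triples $(a,b,c)\in C^3$ with
$|\{a,b,c\}|\in S$. The \emph{chromatic algebra} $\E{S}$ is the Boolean algebra of
all subsets of $C^+$, with identity element $\{1'\}$, with each element its own
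converse, and with composition
\[
X\comp Y=\{c : (a,b,c)\in T\text{ for some }a\in X,\ b\in Y\}.
\]
\end{defn}

A \emph{qualitative representation} of $\E{S}$ on $U$ is an embedding $\phi$ of
its Boolean algebra into the power set of $U\times U$ that preserves identity and
converse and satisfies
\begin{equation}\label{eq:q}
X^\phi\circ Y^\phi\subseteq Z^\phi
\quad\Longleftrightarrow\quad X\comp Y\subseteq Z
\end{equation}
for all $X,Y,Z$, where $\circ$ is composition of relations. We regard a colouring
as a map $\lambda\colon U\times U\to C^+$ by putting $\lambda(x,x)=1'$.

\begin{lemma}\label{lem:dictionary}
If $\lambda$ is an $S$-colouring, then $X\mapsto\lambda^{-1}(X)$ is a qualitative
representation of $\E{S}$. For finite $n$, every qualitative representation has
this form.
\end{lemma}

\begin{proof}
For any colouring $\lambda$, the map $\phi\colon X\mapsto\lambda^{-1}(X)$ is a
Boolean embedding preserving identity and converse. For finite $n$ every such
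embedding arises in this way, since the images of the atoms partition $U\times U$
into the diagonal and $n$ nonempty symmetric relations. Put
\[
T_\lambda=\{(\lambda(x,y),\lambda(y,z),\lambda(x,z)) : x,y,z\in U\}.
\]
The least $Z$ with $X^\phi\circ Y^\phi\subseteq Z^\phi$ is given by the formula for
$X\comp Y$ with $T_\lambda$ in place of $T$. So \eqref{eq:q} holds if and only if
$T_\lambda=T$. These sets always agree on triples involving $1'$, and they agree
on $C^3$ exactly when $\lambda$ is an $S$-colouring.
\end{proof}

From now on we use Lemma~\ref{lem:dictionary} without comment.

\section{Algebras $\E{\varnothing}$, $\E{\{1\}}$, $\E{\{1,2\}}$ and
$\E{\{1,2,3\}}$}\label{sec:easy}

If $S\subseteq\{1\}$, there is no qualitative representation, whether $n$ is
finite or not. Indeed, take $a\in C$, $X=\{a\}$ and $Y=C\setminus\{a\}$, so that
$X\comp Y=\varnothing$. The relations $X^\phi$ and $Y^\phi$ would divide the edges
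of a complete graph into two nonempty classes. Some vertex would meet both, so
$X^\phi\circ Y^\phi\neq\varnothing$, contrary to~\eqref{eq:q}.

For $S=\{1,2\}$, take the vertices $0,1,\dots,2n$ and give $xy$ the colour
$\max(x,y)$ modulo $n$. In each triangle the two sides at the largest vertex have
the same colour, and for $1\leq a,b\leq n$ the vertices $0,a,n+b$ realise
$[a,b,b]$.

For $S=\{1,2,3\}$ nothing is banned. As noted in~\cite{AJKK}, any colouring
containing vertex-disjoint triangles of all types will do.

\section{Algebras $\E{\{3\}}$}\label{sec:3}

Here we follow the argument of~\cite[Section~5]{AJKK}. We isolate the calculation
behind the construction, since it will also settle the case $S=\{2,3\}$.

\begin{lemma}\label{lem:sums}
Elements $\alpha,\beta,\gamma$ of an abelian group are the pairwise sums of three
distinct elements if and only if they are distinct and $\alpha+\beta+\gamma=2s$ for
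some element $s$.
\end{lemma}

\begin{proof}
The pairwise sums of distinct $x,y,z$ are distinct and add up to $2(x+y+z)$. For
the converse, take $s-\alpha$, $s-\beta$ and $s-\gamma$.
\end{proof}

\begin{theorem}\label{thm:3}
The algebra $\E{\{3\}}$ has a qualitative representation exactly when $n$ is odd.
After renaming vertices, every $\{3\}$-colouring has vertex set $C$ or
$C\cup\{\infty\}$, with $\lambda(x,y)=x\cdot y$ and $\lambda(\infty,x)=x$ for
distinct $x,y\in C$, where $(C,\cdot)$ is a commutative idempotent quasigroup.
\end{theorem}

\begin{proof}
For odd $n$, every element of $\Z_n$ has the form $2s$, so by Lemma~\ref{lem:sums}
the rule $\lambda(x,y)=x+y$ defines a $\{3\}$-colouring on $\Z_n$.

Conversely, consider a $\{3\}$-colouring on $m$ vertices. As $n\geq2$ there is a
triangle, so $n\geq3$. Each colour class is a matching, so $m\leq n+1$, and
$\binom n3$ types occur, so $m\geq n$. If $m=n+1$, each colour class is a perfect
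matching. If $m=n$, each type occurs exactly once, so a colour with $e$ edges
appears in $e(n-2)=\binom{n-1}{2}$ triangles, giving $2e=n-1$. Either way $n$ is
odd.

If $m=n+1$, set aside any one vertex as $\infty$. In both cases we are left with
$n$ vertices, each missing exactly one colour, and each colour is missed exactly
once. Name each vertex after the colour it misses, and put $x\cdot x=x$ and
$x\cdot y=\lambda(x,y)$ for $x\neq y$. This multiplication table is symmetric and
each row lists every colour once, as required.
\end{proof}

\section{Algebras $\E{\{2\}}$}\label{sec:2}

Colourings in which every triangle is dichromatic were studied by Chung and
Graham~\cite{CG83}, and by Ball, Pultr and Vojt\v{e}chovsk\'y~\cite{BPV07}, who
call them exact Gallai cliques. Theorem~\ref{thm:2} can be deduced from their
description in~\cite[Section~5]{BPV07}, but that rests on Gallai's decomposition
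theorem~\cite{Gal67,GS04}. The proof in~\cite[Section~6]{AJKK} instead builds an
ordered subgraph on $n+1$ vertices, classifies its one-point extensions, and
excludes each possible position of a particular triangle.

We need only a largest monochromatic star. The opening step $(*)$ below is an
extremal argument of a familiar kind: compare Landau's proof that a tournament
has a king~\cite{Lan53}, and the use of a largest monochromatic component
in~\cite[Section~5]{BPV07}. It produces a monochromatic spanning tree of height at
most two, whose existence is due to Gy\'arf\'as and Simonyi~\cite{GS04}. The
point of the proof is what a triangle of type $[a,b,b]$ then forces on the leaves
of the star.

\begin{lemma}\label{lem:star}
Suppose that every triangle in a colouring of a finite complete graph is
dichromatic. Then there is a colour $a$ such that the type $[a,b,b]$ occurs for at
most one colour $b$.
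\end{lemma}

\begin{proof}
Note that if two sides of a triangle have different colours, then the third side
has one of those two colours. Choose a vertex $v$ and a colour $a$ for which
\[
A=\{x:\lambda(v,x)=a\}
\]
is as large as possible. No edge inside $A$ has colour $a$. Moreover,
\begin{equation}\tag{$*$}
\text{the edges from any $u\notin A$ to $A$ use $a$ and at most one other colour.}
\end{equation}
This is clear for $u=v$. Otherwise $d=\lambda(u,v)\neq a$, so each edge from $u$ to
$A$ has colour $a$ or $d$. If all had colour $d$, then $u$ would be joined in colour
$d$ to the whole of $A\cup\{v\}$, contradicting the choice of $A$.

Now let $xyz$ be a triangle with $\lambda(x,y)=a$ and
$\lambda(z,x)=\lambda(z,y)=b$. We claim that some edge of colour $b$ has exactly one
end in $A$. If neither $zx$ nor $zy$ is such an edge, then the triangle lies outside
$A$, since $xy$ cannot lie inside. By $(*)$ there is $w\in A$ with
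$\lambda(z,w)=a$. Each of $wx$ and $wy$ then has colour $a$ or $b$. They cannot both
have colour $a$, because $xy$ does, and the claim follows.

Let $u$ be the end of this edge outside $A$. By $(*)$, the edges from $u$ to $A$ use
exactly the colours $a$ and $b$, and so divide $A$ into two nonempty parts. An edge
between the parts has colour $a$ or $b$, hence $b$, as it lies inside $A$. Thus
\emph{$A$ is spanned by a complete bipartite graph of colour $b$}.

This cannot hold for two different colours $b$. The first bipartite graph is
connected, so one of its edges would join the two parts of the second, and that
edge would have both colours.
\end{proof}

\begin{theorem}\label{thm:2}
The algebra $\E{\{2\}}$ has a qualitative representation for $n=2$, and for no
finite $n\geq3$.
\end{theorem}

\begin{proof}
For $n=2$, use one colour for the sides of a pentagon and the other for its
diagonals. Given a $\{2\}$-colouring with $n\geq3$, select one triangle of each
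dichromatic type. Their vertices span a finite complete graph that contradicts
Lemma~\ref{lem:star}.
\end{proof}

\section{Algebras $\E{\{2,3\}}$}\label{sec:23}

These are the \emph{Ramsey algebras}. Representing them in the classical, stronger
sense is a much harder problem; colourings for $n=8$ and $n=13$ were found only
recently, by Gretton, Kowalski, Pennifold and Christopher~\cite{GKPC}. Qualitative
representations are obtained in~\cite[Section~7]{AJKK} from Walecki's
decomposition of $K_{2n}$ into Hamiltonian paths (see~\cite{Als08}). We use the same
colouring, but describe it by sums, so that Lemma~\ref{lem:sums} applies.

\begin{theorem}\label{thm:23}
For every $n$, the algebra $\E{\{2,3\}}$ has a qualitative representation on $2n$
points.
\end{theorem}

\begin{proof}
Take $\Z_{2n}$ as the vertex set and its $n$ subsets $\{2i,2i+1\}$ as the colours.
Give $xy$ the colour containing $x+y$. The three sums in a triangle are distinct, so
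no triangle is monochromatic. Any other type can be written $[a,b,c]$ with
$c\notin\{a,b\}$. The even element of $a$, the odd element of $b$ and the odd element
of $c$ are distinct and have even sum, so this type occurs by Lemma~\ref{lem:sums}.
\end{proof}

\section{Algebras $\E{\{1,3\}}$}\label{sec:13}

These are the \emph{Lyndon algebras}. Colouring pairs of points in an affine plane
of order $q\geq3$ by direction gives a representation with $q+1$ colours, an idea
that goes back to Lyndon~\cite{Lyn61}. Further colours are created
in~\cite[Section~8]{AJKK} by deleting points and recolouring lines through them.
We do the same, but delete \emph{collinear} points. One greedy choice then covers
all trichromatic types, in place of four separate cases.

\begin{lemma}\label{lem:plane}
Let $q\geq4$ be a prime power and $0\leq k\leq q-2$, or let $q=3$ and $k=0$. Then
there is a $\{1,3\}$-colouring with $q+1+k$ colours.
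\end{lemma}

\begin{proof}
In the affine plane $\mathbb{F}_q^2$, fix a line $M$ and a set $D$ of $k$ points on
$M$. The vertex set is $U=\mathbb{F}_q^2\setminus D$, and the colours are the $q+1$
directions and the $k$ points of $D$. A line other than $M$ that passes through a
point of $D$ receives that point as its colour. Every other line receives its
direction. An edge takes the colour of the line containing it.

Distinct lines of the same colour have no common point in $U$. So a triangle with
two sides of the same colour lies on one line, and is monochromatic.

To realise the required types we use only lines other than $M$. Each of these has at
least three points in $U$, and two of them that are not parallel and have different
colours meet in $U$. Among them, each direction is the colour of at least
$\min(q-1,q-k)\geq2$ lines, and each point of $D$ is the colour of $q$ lines, no two
parallel. In particular, all monochromatic types occur.

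Given three distinct colours, list them with the directions first, and choose in
turn pairwise nonparallel lines $L_1,L_2,L_3$ of these colours. There are at least
two candidates at each step: for a direction, none of its lines is excluded, and for
a point of $D$, at most two of its $q\geq4$ lines are excluded. Two candidates for
$L_3$ have no common point in $U$, so one of them avoids the point $L_1\cap L_2$.
With this choice the three lines form a triangle in $U$ of the required type.
\end{proof}

\begin{theorem}\label{thm:13}
For $n\geq2$, the algebra $\E{\{1,3\}}$ has a qualitative representation exactly
when $n\geq4$.
\end{theorem}

\begin{proof}
In a $\{1,3\}$-colouring, being equal or joined in a given colour $a$ is an
equivalence relation, and it has more than one class because $n\geq2$. Take a
triangle of colour $a$ and a vertex outside its class. The three edges from this
vertex to the triangle avoid $a$, and have distinct colours as no triangle is
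dichromatic. Hence $n\geq4$.

For $n=4,5$, apply Lemma~\ref{lem:plane} with $q=n-1$ and $k=0$. For $n\geq6$ we use
Bertrand's postulate (see~\cite{Erd32}): for each integer $m\geq2$ there is a prime
$q$ with $m<q<2m$. Taking $m=\lfloor n/2\rfloor$ gives $q\geq4$ and
$q+1\leq n\leq2q-1$, so the lemma applies with $k=n-q-1$.
\end{proof}

The bound $n\geq4$ is the one in the summary table of~\cite{AJKK}. Corollary~8.5
there is stated for $n\geq3$, but the first paragraph of the proof excludes $n=3$.

\section{Infinite cardinalities}\label{sec:inf}

When the number of colours is an infinite cardinal $\kappa$, we write
$\mathfrak{E}_\kappa^S$ for the chromatic algebra. Unused colours are now always
available, and we condense the recursion of~\cite[Section~9]{AJKK}.

\begin{theorem}\label{thm:inf}
For infinite $\kappa$, the algebra $\mathfrak{E}_\kappa^S$ is qualitatively
representable exactly when $S$ contains $2$ or $3$.
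\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{sec:easy}. For sufficiency, take disjoint
coloured triangles $\Delta_\alpha$, for $\alpha<\kappa$, one of each permitted type.
At stage $\alpha$ we colour the edges between $\Delta_\alpha$ and the earlier
triangles. The set $\bigcup_{\beta\leq\alpha}\Delta_\beta$ spans fewer than $\kappa$
edges, so $\kappa$ colours do not yet appear on it. Give the new edges pairwise
distinct such colours if $3\in S$, and a single such colour otherwise.

Consider any triangle other than the $\Delta_\beta$, and let $\alpha$ be greatest
such that it meets $\Delta_\alpha$. Exactly two of its sides were coloured at stage
$\alpha$, and the third was coloured before. So it is trichromatic if $3\in S$ and
dichromatic otherwise, and in either case it is permitted.
\end{proof}

\section{Summary}

Section~\ref{sec:easy} and Theorems~\ref{thm:3}, \ref{thm:2}, \ref{thm:23},
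\ref{thm:13} and~\ref{thm:inf} together prove the classification of~\cite{AJKK}.

\begin{theorem}
Every chromatic algebra with one colour is qualitatively representable. With more
colours, qualitative representability is as follows.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
\hline
$S$ & finite $n\geq2$ & infinitely many colours\\
\hline\hline
$\{1,2,3\}$, $\{2,3\}$, $\{1,2\}$ & always & always\\
$\{1,3\}$ & exactly when $n\geq4$ & always\\
$\{3\}$ & exactly when $n$ is odd & always\\
$\{2\}$ & exactly when $n=2$ & always\\
$\{1\}$, $\varnothing$ & never & never\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AJKK}
B.~Al Juaid, M.~Jackson, J.~Koussas and T.~Kowalski,
\emph{Qualitative representations of chromatic algebras},
arXiv:2201.03098 (2022). All numbering and comparisons refer to this version.

\bibitem{Als08}
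B.~Alspach, \emph{The wonderful Walecki construction},
Bull. Inst. Combin. Appl. \textbf{52} (2008), 7--20.

\bibitem{BPV07}
R.~N. Ball, A.~Pultr and P.~Vojt\v{e}chovsk\'y,
\emph{Colored graphs without colorful cycles},
Combinatorica \textbf{27} (2007), 407--427; arXiv:1509.05621.

\bibitem{CG83}
F.~R.~K. Chung and R.~L. Graham,
\emph{Edge-colored complete graphs with precisely colored subgraphs},
Combinatorica \textbf{3} (1983), 315--324.

\bibitem{Erd32}
P.~Erd\H{o}s, \emph{Beweis eines Satzes von Tschebyschef},
Acta Litt. Sci. Szeged \textbf{5} (1932), 194--198.

\bibitem{Gal67}
T.~Gallai, \emph{Transitiv orientierbare Graphen},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{GKPC}
C.~Gretton, T.~Kowalski, R.~Pennifold and C.~Christopher,
\emph{A new method that can generate Ramsey colourings for eight and thirteen
colours}, arXiv:2609.26851 (2026).

\bibitem{GS04}
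A.~Gy\'arf\'as and G.~Simonyi,
\emph{Edge colorings of complete graphs without tricolored triangles},
J. Graph Theory \textbf{46} (2004), 211--216.

\bibitem{HJK19}
R.~Hirsch, M.~Jackson and T.~Kowalski,
\emph{Algebraic foundations for qualitative calculi and networks},
Theoret. Comput. Sci. \textbf{768} (2019), 99--116.

\bibitem{Lan53}
H.~G. Landau,
\emph{On dominance relations and the structure of animal societies III},
Bull. Math. Biophys. \textbf{15} (1953), 143--148.

\bibitem{Lyn61}
R.~C. Lyndon, \emph{Relation algebras and projective geometries},
Michigan Math. J. \textbf{8} (1961), 21--28.

\bibitem{Mad82}
R.~D. Maddux, \emph{Some varieties containing relation algebras},
Trans. Amer. Math. Soc. \textbf{272} (1982), 501--526.

\end{thebibliography}

\end{document}
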